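\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cA{\mathcal A}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\Tn{\cT_n}
\newcommand\tT{\widetilde{\mathcal T}}
\newcommand\Tl{\tT_\lambda}
\newcommand\ga{\alpha}
\newcommand\gl{\lambda}
\newcommand\gf{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\hs{\widehat\sigma}
\newcommand\pmin{p_{\min}}
\newcommand\pmax{p_{\max}}
\newcommand\lv[1]{|#1|_{\mathsf e}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\ad{\overset{\mathrm d}{\approx}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
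\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}

\begin{document}
\title[Sharp central limit theorems in tries]
{Sharp central limit theorems for additive functionals of tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson proved asymptotic normality for additive functionals of random tries
that are differences of increasing functionals with bounded toll functions.
We remove the monotonicity and find the exact range of the theorem: it holds
for all toll functions dominated by a nondecreasing function $g$ of the number
of keys if and only if $\sum g(n)n^{-3/2}<\infty$. With normalization by the
standard deviation, and at least linear variance, the threshold is
$g(n)=o(\sqrt n)$. For a bounded toll function, a variance that tends to
infinity is automatically linear, and the error in the normal approximation is
then $O(n^{-1/2}\log n)$. This rate is best possible.
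\end{abstract}
\maketitle

\section{Introduction}

Let $\Tn$ be the trie of $n$ independent infinite strings whose letters are
i.i.d.\ in a finite alphabet, and let $\Tl$ be the trie of a Poisson number of
such strings. An additive functional $\Phi$ is the sum of a toll function $\gf$
over all fringe trees. Definitions are collected in Section~\ref{Sprel}.

Asymptotic normality of the size of a trie is due to Jacquet and R\'egnier
\cite{JR}. Classes of parameters given by distributional recurrences have been
treated by martingales \cite{Sch01}, by the contraction method \cite{NR}, and
with the help of analytic depoissonization \cite{FHZ,FL}. For toll functions
that depend on the whole fringe tree, the main result is that of Janson
\cite[Theorem 3.9]{J}. It requires $\Phi=\Phi_+-\Phi_-$, where $\Phi_\pm$ are
increasing and have bounded toll functions. (By \cite[Remark 3.8]{J},
boundedness may be replaced by moment conditions that include
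$\Var\gf_\pm(\Tl)=O(\gl^{1-\eps})$.) The monotonicity is needed to pass from
$\Tl$ to $\Tn$ by a theorem of Nerman \cite{Nerman}, and it is a real
restriction; see Section~\ref{SSparity}. Ischebeck \cite{I} extended the
theorem to Patricia tries and added a strong law of large numbers, under the
same hypothesis. Holmgren, Ischebeck and Janson \cite{HIJ} prove laws of large
numbers for general split trees, leaving normality as a conjecture.

We show that no monotonicity is needed. Our main result, Theorem~\ref{T1},
replaces the conditions on $\gf$ by second moment conditions, and
Corollary~\ref{C1} shows that these allow exactly the right growth.
Theorem~\ref{T2} goes beyond the range where the variance is $O(n)$. For
bounded toll functions, we show that the hypothesis
$\liminf\Var\Phi(\Tn)/n>0$ in \cite[Theorem 3.9(iv)]{J} follows from
$\Var\Phi(\Tn)\to\infty$ (Theorem~\ref{T3}), and we find the optimal rate of
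convergence (Theorem~\ref{T4}). We also settle two questions from \cite{J},
on moment convergence and on the number of subtrees.

The proofs have three parts.
\begin{enumerate}
\item In the Poisson model, we cut the trie where the expected number of
strings drops below a level $M$, and estimate the tolls above the cut by a
decomposition from \cite[Lemma 7.4]{J}.
\item To depoissonize, we use that every \emph{proper} branch of $\Tn$ has a
bounded density with respect to its Poisson counterpart. Conditioning by way
of such densities is classical; see \cite{LeCam,Holst,J01} for conditioned
sums of independent variables.
\item For the rate, we estimate characteristic functions recursively, and
condition by Bartlett's formula \cite{Bartlett}, as is done for independent
summands in \cite{QR,KLP}.
\end{enumerate}
The results are stated in Section~\ref{Smain}, applied in Section~\ref{Sapp},
and proved in Sections~\ref{Spf}--\ref{Srate}. The examples that show their
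sharpness are in Appendix~\ref{Alow}.

\section{Preliminaries}\label{Sprel}

\subsection{Strings and tries}
The alphabet $\cA$ is finite with $|\cA|\ge2$, and a letter $a$ has probability
$p_a>0$. Let $\pmin$ and $\pmax$ be the smallest and largest $p_a$, let
$H:=-\sum_ap_a\log p_a$, and let $\rho(s):=\sum_ap_a^s$; thus $\rho(s)<1$ for
$s>1$. Let $d$ be the largest number such that every $\log p_a\in d\mathbb Z$,
with $d:=0$ if there is no such positive number. For a finite word $\ga$, let
$P(\ga)$ be the product of the probabilities of its letters. An
\emph{antichain} is a set of words none of which is a prefix of another; the
sum of $P(\ga)$ over an antichain is at most 1.

The trie of no strings is $\emptyset$, and the trie of one string is a single
leaf $\bullet$. The trie of two or more strings has a root, and its branch
$T^a$ is the trie of the strings that begin with $a$, with this letter removed.
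Nodes are identified with words. The fringe tree at $\ga$ is denoted by
$T^\ga$ (it is $\emptyset$ if $\ga\notin T$), and $\lv T$ is the number of
leaves. We let $\Tl:=\cT_{N_\gl}$, where $N_\gl\sim\mathrm{Po}(\gl)$ is
independent of the strings.

\subsection{Additive functionals}
A \emph{toll function} is a real function $\gf$ on tries with
$\gf(\emptyset)=0$, and $\Phi(T):=\sum_{v\in T}\gf(T^v)$. Put
$\chi:=\gf(\bullet)$ and $\gf_0:=\gf-\chi\ind{T=\bullet}$, so that
$\Phi(T)=\Phi_0(T)+\chi\lv T$. Let
\[
v_r(\gl):=\|\gf(\Tl)-\E\gf(\Tl)\|_r,\qquad
\bar v(\gl):=\sup_{\mu\le\gl}v_2(\mu).
\]
As in \cite{J}, but always for $\gf_0$, we define
\begin{gather*}
f_E(\gl):=\E\gf_0(\Tl),\qquad f_C(\gl):=\Cov(\gf_0(\Tl),N_\gl),\\
f_V(\gl):=2\Cov(\gf_0(\Tl),\Phi_0(\Tl))-\Var\gf_0(\Tl).
\end{gather*}
For a function $F$ on $(0,\infty)$, let
\[
\cR F(\gl):=\frac1H\int_0^\infty\frac{F(x)}{x^2}\dd x\quad(d=0),\qquad
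\cR F(\gl):=\frac dH\sum_{k\in\mathbb Z}\frac{F(\gl e^{kd})}{\gl e^{kd}}
\quad(d>0).
\]
Write $\psi_E:=\cR f_E$, $\psi_V:=\cR f_V$, $\psi_C:=\cR f_C$, and
\[
\sigma^2:=\psi_V+2\chi\psi_C+\chi^2,\qquad \hs^2:=\psi_V-\psi_C^2 .
\]
These functions are constant if $d=0$, and periodic in $\log\gl$ otherwise.
The last two are the asymptotic variances in \cite[Theorem 3.9]{J}.

\subsection{Approximation in distribution}
Following \cite{J}, $\xi_n\ad\zeta_n$ means that
$\E h(\xi_n)-\E h(\zeta_n)\to0$ for all bounded continuous $h$. It holds
\emph{with moments of order $r$} if this is true also for $h(x)=|x|^r$. In our
case $\zeta_n$ is centred normal with bounded variance. Approximation with
moments of order $r$ is then equivalent to $\xi_n\ad\zeta_n$ together with
uniform integrability of $|\xi_n|^r$, and it implies approximation of all
ordinary and absolute moments of order at most $r$ \cite[Lemma B.1]{J}.
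Positive constants $c$ and $C$ may depend on $(p_a)$ and $\gf$, and may change
from line to line.

\subsection{Some known results}
If $F$ is a function on tries that vanishes at $\emptyset$ and $\bullet$, a
comparison of Poisson probabilities gives
\begin{equation}\label{dom}
\E|F(\tT_\mu)|\le(\mu/M)^2e^M\E|F(\tT_M)|,\qquad \mu\le M .
\end{equation}
We quote the following from \cite{J}. (Numbers refer to the arXiv version.)
\begin{enumerate}
\item[(J1)] If $r\ge1$ and $\gf(\Tl)\in L^r$, then $\Phi(\Tl)\in L^r$
(Lemma 6.2).
\item[(J2)] If $r>2$, $\Var\Phi(\Tl)=O(\gl)$ and $v_r(\gl)=O(\sqrt\gl)$, then
$\|\Phi(\Tl)-\E\Phi(\Tl)\|_r\le C\sqrt\gl$ for $\gl\ge1$ (Lemma 6.3).
\item[(J3)] If $\chi=0$ and $\gf(\Tl)\in L^2$, then $\E\Phi(\Tl)$,
$\Var\Phi(\Tl)$ and $\Cov(\Phi(\Tl),N_\gl)$ equal $\sum_\ga F(\gl P(\ga))$ with
$F=f_E$, $f_V$ and $f_C$, respectively (Lemmas 7.1 and 7.2).
\item[(J4)] If $F$ is bounded, a.e.\ continuous, $O(x^2)$ at 0, and zero for
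large $x$, then $\gl^{-1}\sum_\ga F(\gl P(\ga))=\cR F(\gl)+o(1)$ as
$\gl\to\infty$. If $F$ is continuous, so is $\cR F$ (Theorem A.1).
\end{enumerate}

\section{Central limit theorems}\label{Smain}

Our two basic conditions are
\begin{gather}
\int_1^\infty\bar v(\gl)\gl^{-3/2}\dd\gl<\infty,\label{D}\\
\Var\gf(\Tn)=o(n).\label{R}
\end{gather}
The first resembles a condition of Holmgren and Janson
\cite[Theorem 1.14]{HJ} for binary search trees. The second concerns only the
toll at the root, and is used only for $\Tn$. Nothing is assumed about the mean
of $\gf$.

\begin{theorem}\label{T1}
Suppose that \eqref{D} holds. Then $\psi_E$, $\psi_V$ and $\psi_C$ are well
defined, bounded and continuous, and the following hold.
\begin{enumerate}
\item[(i)] As $\gl\to\infty$, $\E\Phi(\Tl)=\gl(\chi+\psi_E(\gl))+o(\gl)$ and,
with moments of order $2$,
\begin{equation}\label{cltP}
\gl^{-1/2}\bigl(\Phi(\Tl)-\E\Phi(\Tl)\bigr)\ad N(0,\sigma^2(\gl)).
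\end{equation}
\item[(ii)] If also \eqref{R} holds, then, with moments of order $2$,
\begin{equation}\label{cltn}
n^{-1/2}\bigl(\Phi(\Tn)-\E\Phi(\Tn)\bigr)\ad N(0,\hs^2(n)),
\end{equation}
and $\E\Phi(\Tn)-\E\Phi(\tT_n)=\E\gf(\Tn)-\E\gf(\tT_n)+o(\sqrt n)$.
\item[(iii)] Let $r>2$. Then \eqref{cltP} holds with moments of order $r$ if
and only if $v_r(\gl)=o(\sqrt\gl)$. If this and \eqref{R} hold, then
\eqref{cltn} holds with moments of order $r$ if and only if
$\|\gf(\Tn)-\E\gf(\Tn)\|_r=o(\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] Suppose that $\sum_ng(n)n^{-3/2}<\infty$ and
$|\gf(T)|\le g(\lv T)$ for all $T$. Then \eqref{cltP} and \eqref{cltn} hold
with all moments, and
$\E\Phi(\Tn)=\E\Phi(\tT_n)+o(\sqrt n)=n(\chi+\psi_E(n))+o(n)$.
\item[(ii)] If the series diverges, there is a toll function with
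$|\gf(T)|\le g(\lv T)$ and $\Var\Phi(\Tn)/n\to\infty$.
\end{enumerate}
\end{corollary}

In particular, \cite[Theorem 3.9]{J} is true for every bounded toll function.
With a larger normalization, normality persists somewhat further.

\begin{theorem}\label{T2}
Suppose that $v_r(\gl)=o(\sqrt\gl)$ for some $r>2$. If
$\Var\Phi(\Tl)=\Omega(\gl)$, then $\Phi(\Tl)$, standardized by its mean and
variance, converges in distribution to $N(0,1)$. If \eqref{R} holds and
$\Var\Phi(\Tn)=\Omega(n)$, then
\begin{equation}\label{self}
\Phi_n^*:=\frac{\Phi(\Tn)-\E\Phi(\Tn)}{\sqrt{\Var\Phi(\Tn)}}\dto N(0,1).
\end{equation}
In particular, \eqref{self} holds whenever $\gf(T)=o(\lv T^{1/2})$, uniformly
as $\lv T\to\infty$, $\gf$ is bounded on tries with any given number of leaves,
and $\Var\Phi(\Tn)=\Omega(n)$. Here $o$ cannot be replaced by $O$.
\end{theorem}

The remaining theorems concern bounded toll functions. Linear lower bounds for
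the variance are known in special cases; see \cite{Sch95,FL} and
\cite[Lemma 3.14]{J}.

\begin{theorem}\label{T3}
Let $\gf$ be bounded.
\begin{enumerate}
\item[(i)] If $\Var\Phi(\Tn)\to\infty$, then $\inf\hs^2>0$, and thus
$\Var\Phi(\Tn)=\Theta(n)$.
\item[(ii)] If $d=0$, then either $\hs^2>0$ or $\Var\Phi(\Tn)=O(1)$.
\item[(iii)] This dichotomy may fail when $d>0$. For symmetric binary tries,
there is a bounded $\gf$ such that $\Var\Phi(\Tn)$ is unbounded, but is bounded
along $n=2^k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
If $\gf$ is bounded and $\Var\Phi(\Tn)\to\infty$, then
\begin{equation}\label{BE}
\sup_x\bigl|\P(\Phi_n^*\le x)-\P(N(0,1)\le x)\bigr|
=O\Bigl(\frac{\log n}{\sqrt n}\Bigr),
\end{equation}
and the corresponding bound holds for $\Tl$. For every $(p_a)$ there is such a
$\gf$ for which the left-hand side of \eqref{BE} is $\Theta(n^{-1/2}\log n)$.
\end{theorem}

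\begin{remark}
An integer-valued variable with bounded variance cannot be asymptotically
normal after standardization. Hence, for bounded integer-valued $\gf$,
\eqref{self} holds \emph{if and only if} $\Var\Phi(\Tn)\to\infty$.
\end{remark}

\begin{remark}
Conditions \eqref{D} and \eqref{R} are preserved by linear combinations, so
Theorem~\ref{T1} yields joint normality of several functionals. An additive
functional of Patricia tries is an additive functional of tries whose toll
function obeys the same bound \cite{I}. Thus Corollary~\ref{C1}(i) and
\eqref{BE} hold for Patricia tries as well.
\end{remark}

\section{Applications}\label{Sapp}

\subsection{A functional that is far from monotone}\label{SSparity}
Let $\Phi(T)$ count the nodes $v$ such that $\lv{T^v}$ is even.
Corollary~\ref{C1} applies, but \cite[Theorem 3.9]{J} does not. Indeed, if
$\Phi=\Phi_+-\Phi_-$ as there, then the total variation of $\Phi$ along an
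increasing sequence of tries is at most a constant times the number of nodes
in the last trie. Let $k=2^j$ and let $a\ne b$ be letters. Attach two leaves to
each node $a^ib$, $0\le i<k$, and grow a complete binary tree with $k$ leaves
at $a^k$ by splitting one leaf at a time. Each step changes the common parity
at the $k$ nodes $a^i$, and at most $j+1$ other terms. The total variation is
thus of order $k^2$, although there are only $O(k)$ nodes.

\subsection{The borderline moment}
It is asked in \cite[Remark 5.4]{J} whether $v_r(\gl)=O(\sqrt\gl)$ suffices for
convergence of the $r$th moment in \cite[Theorem 5.3]{J}. It does not. Let
$\gf(T):=n^{1/2}p_a^{-n/r}$ if $n=\lv T\ge2$ and $a$ is the only child of the
root, and let $\gf(T):=0$ for other tries with $n\ge2$. Take $\chi$ so large
that $\inf\sigma^2>0$. Then $\E\gf(\Tn)^2=O(1)$ and $\E\gf(\Tn)^r=n^{r/2}$ for
$n\ge2$. Hence \eqref{D} holds and $v_r(\gl)\sim\sqrt\gl$, and by
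Theorem~\ref{T1}(iii) the $r$th absolute moment does not converge to that of
the normal limit.

\subsection{Number of subtrees}
Let $s_1(T)$ be the number of subtrees that contain the root. Then
$\Phi:=\log(1+s_1)$ is additive with a bounded toll function \cite{Wagner}.
The following was conjectured in \cite[Section 4.5]{J}.

\begin{theorem}
For this functional, $\Var\Phi(\Tn)=\Theta(n)$. Hence \eqref{BE} holds.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Let $n\ge3$, and let $B$ be the set of nodes
with exactly two leaves below them whose parent has more. Condition on $B$ and
on everything except the fringe trees at $B$. The variables
$x_v:=\Phi(\Tn^v)\ge\log5$, $v\in B$, are then independent copies of the
non-constant variable $\Phi(\cT_2)$. The other values are computed from them by
$\Phi(T)=\log(1+e^y)$, where $y:=\sum_a\Phi(T^a)$. By induction,
$y\ge\lv T\log2$ at each ancestor of $B$, for all real $x_v\ge\log5$. The chain
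rule gives
\[
\frac{\partial\Phi(\Tn)}{\partial x_v}\ge e^{-A_v},\qquad
A_v:=\sum_{w\text{ a strict ancestor of }v}2^{-\lv{\Tn^w}} .
\]
The conditional variance of $\Phi(\Tn)$ is at least the sum of the variances of
its projections on the single $x_v$. Hence, for any $K>0$,
\[
\Var\Phi(\Tn)\ge c\E\sum_{v\in B}e^{-2A_v}
\ge ce^{-2K}\Bigl(\E|B|-K^{-1}\E\sum_{v\in B}A_v\Bigr).
\]
Here $\sum_vA_v\le\sum_{w\in\Tn}\lv{\Tn^w}2^{-\lv{\Tn^w}}$ is at most the
number of nodes, and $|B|$ is at least the number of fringe trees consisting of
a root and two leaves. Both counts have mean $\Theta(n)$ by
Corollary~\ref{C1}(i). Now take $K$ large.
\end{proof}

\section{Proofs of the central limit theorems}\label{Spf}

Replacing $\gf$ by $\gf_0$ affects none of the hypotheses, and it changes
$\Phi$ by a multiple of the number of strings. In
Sections~\ref{Spf}--\ref{Srate} we therefore assume $\chi=0$, and study $\Phi$
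jointly with $N_\gl$.

Let $\gl_\ga:=\gl P(\ga)$, let $N_\ga$ be the number of strings with prefix
$\ga$, and put
\[
X_\ga:=\Phi(T^\ga)-\E\Phi(\tT_{\gl_\ga}),\quad
Y_\ga:=\gf(T^\ga)-\E\gf(\tT_{\gl_\ga}),\quad Z_\ga:=N_\ga-\gl_\ga .
\]
The subscript is omitted at the root. Normally $T=\Tl$. We write $\E_n$ and
$\P_n$ when instead $T=\Tn$ and $\gl=n$; the centring constants are the same.
In both models,
\[
X_\ga=Y_\ga+\sum_aX_{\ga a},\qquad Z_\ga=\sum_aZ_{\ga a}.
\]
Since $\chi=0$, the triple $(X_\ga,Y_\ga,Z_\ga)$ is a function of the strings
with prefix $\ga$. In the Poisson model it is distributed as $(X,Y,Z)$ with
parameter $\gl_\ga$, and the triples in an antichain are independent.

For $\gl>M\ge1$, the \emph{cut} $\partial=\partial(\gl,M)$ is the set of words
$\ga$ with $\gl_\ga\le M$ whose strict prefixes $\beta$ all have
$\gl_\beta>M$. It is an antichain with $\sum_\partial\gl_\ga=\gl$, and
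\begin{equation}\label{cut}
\pmin M<\gl_\ga\le M\quad(\ga\in\partial),\qquad
\gl/M\le|\partial|\le\gl/(\pmin M).
\end{equation}
It contains every word with $\pmax M<\gl_\ga\le M$. The words with $\gl_\ga>M$
are the internal nodes of a full tree with leaves $\partial$, so there are
fewer than $|\partial|$ of them. We split them into \emph{bands}
$\{\ga:M_k<\gl_\ga\le M_{k+1}\}$, where $M_k:=M\pmax^{-k}$ and $k\ge0$. Each
band is an antichain, and so has at most $\gl/M_k$ elements.

\subsection{The Poisson model}
Let $\eta(M):=\int_M^\infty\bar v(x)x^{-3/2}\dd x$. Under \eqref{D},
$\eta(M)\to0$ and $\bar v(\gl)=o(\sqrt\gl)$.

\begin{lemma}\label{Lcut}
Assume \eqref{D}. Then, with $C$ independent of $\gl>M\ge1$,
\begin{equation}\label{top}
\Bigl\|X-\sum_{\ga\in\partial}X_\ga\Bigr\|_2\le C\eta(M)\sqrt\gl .
\end{equation}
The functions $\psi_E,\psi_V,\psi_C$ are bounded and continuous, and
$\E\Phi(\Tl)/\gl$, $\Var X/\gl$ and $\Cov(X,Z)/\gl$ differ by $o(1)$ from
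$\psi_E(\gl)$, $\psi_V(\gl)$ and $\psi_C(\gl)$.
\end{lemma}

\begin{proof}
The variable in \eqref{top} is $\sum_{\gl_\ga>M}Y_\ga$. By independence within
each band, its norm is at most
\begin{equation}\label{band}
\sqrt\gl\sum_{k\ge0}\bar v(M_{k+1})M_k^{-1/2}\le C\eta(M)\sqrt\gl .
\end{equation}
Taking $M=1$ and using (J1) and \eqref{dom}, we get $\Var X\le C\gl$ for all
$\gl>0$.

Let $F$ be one of $f_E,f_V,f_C$. It is continuous, being built from Poisson
generating functions, and it is $O(x^2)$ at 0 by \eqref{dom}. We claim that
$|F(x)|\le C\sqrt x\,\bar v(x)$. For $f_V$ and $f_C$ this follows from the
Cauchy--Schwarz inequality. For $f_E$ it follows by integrating
$f_E'(x)=f_C(x)/x$, an identity obtained by differentiating the Poisson series.

Write $F=F_1+F_2$ with $F_1$ continuous, $F_1=0$ on $[2M,\infty)$, $F_2=0$ on
$(0,M]$, and $|F_2|\le|F|$. Summing over bands as in \eqref{band} gives
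$\gl^{-1}\sum_\ga|F_2(\gl_\ga)|\le C\eta(M)$. Similarly,
$\cR|F_2|\le C\eta(M)$ uniformly. Apply (J3) to $F$ and (J4) to $F_1$, and let
$M\to\infty$.
\end{proof}

It is convenient to express asymptotic normality by the following property.
\begin{enumerate}
\item[(N)] Whenever $\gl\to\infty$, and the real numbers $t$ and $\theta$ vary
so that $t=O(\gl^{-1/2})$ and $\xi:=tX+\theta Z$ has bounded variance, we have
$\E e^{\ii\xi}-e^{-\Var\xi/2}\to0$.
\end{enumerate}

\begin{lemma}\label{LN1}
Condition \eqref{D} implies {\rm(N)}.
\end{lemma}

\begin{proof}
Since $\Var X=O(\gl)$, also $\theta=O(\gl^{-1/2})$. Fix $M$ and let
$\xi':=\sum_\partial(tX_\ga+\theta Z_\ga)$. There are $O(\gl)$ independent
terms. By (J1) and \eqref{dom}, the variables $X_\ga^2+Z_\ga^2$ with
$\gl_\ga\le M$ are uniformly integrable. So Lindeberg's condition holds, and
$\E e^{\ii\xi'}-e^{-\Var\xi'/2}\to0$. Finally, $\|\xi-\xi'\|_2\le C\eta(M)$ by
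\eqref{top}, and $M$ is arbitrary.
\end{proof}

The next proof is a Lindeberg replacement along the tree, in the spirit of the
use of Zolotarev metrics in \cite{NR}.

\begin{lemma}\label{LN2}
If $v_r(\gl)=o(\sqrt\gl)$ for some $r>2$, then {\rm(N)} holds.
\end{lemma}

\begin{proof}
We may assume $r\le3$. By \eqref{dom}, $v_r(\mu)\le C\sqrt\mu$ and
$v_2(\mu)\le C\mu$ for all $\mu>0$. Hence $\sum_{|\ga|=j}Y_\ga$ has variance at
most $C\min(\gl,\gl^2\rho(2)^j)$. Summing over $j$ gives
$\|X\|_2\le C\sqrt\gl\log\gl$, and therefore $|\theta|\le C\gl^{-1/2}\log\gl$.

Let $\xi_\ga:=tX_\ga+\theta Z_\ga$ and
$\xi'_\ga:=\sum_a\xi_{\ga a}=\xi_\ga-tY_\ga$, with variances $Q_\ga$ and
$Q'_\ga$. Let $y_\ga:=\|tY_\ga\|_r$. Since
$\sum_{|\ga|=j}\xi_\ga=\xi-t\sum_{|\ga|<j}Y_\ga$, we have
\begin{equation}\label{levels}
\sum_{|\ga|=j}(Q_\ga+Q'_\ga)\le C(1+j)^2,\qquad
\sum_{|\ga|=j}y_\ga^r\le C\rho(r/2)^j .
\end{equation}
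The last sum also tends to 0 for each fixed $j$.

The function $h(x):=e^{\ii x}-1-\ii x+x^2/2$ satisfies $|h(x)|\le C|x|^r$ and
$|h'(x)|\le2|x|^{2-2/r}$. By H\"older's inequality,
\[
\E e^{\ii\xi_\ga}-\E e^{\ii\xi'_\ga}
=\tfrac12(Q'_\ga-Q_\ga)+O\bigl(y_\ga(Q_\ga+Q'_\ga)^{1-1/r}\bigr).
\]
The same estimate holds for $e^{-Q_\ga/2}-e^{-Q'_\ga/2}$. Indeed, the error is
then at most $|Q_\ga-Q'_\ga|\min(1,Q_\ga+Q'_\ga)$, and
$|Q_\ga-Q'_\ga|\le2y_\ga(Q_\ga+Q'_\ga)^{1/2}$. By independence of the
branches, $D_\ga:=|\E e^{\ii\xi_\ga}-e^{-Q_\ga/2}|$ thus satisfies
\[
D_\ga\le\sum_aD_{\ga a}+Cy_\ga(Q_\ga+Q'_\ga)^{1-1/r}.
\]
Iterate this, and apply H\"older's inequality on each level. At the root we get
\[
D\le C\sum_{j\ge0}(1+j)^2\Bigl(\sum_{|\ga|=j}y_\ga^r\Bigr)^{1/r}
+\limsup_{j\to\infty}\sum_{|\ga|=j}D_\ga .
\]
The series tends to 0 by \eqref{levels} and dominated convergence. If
$\gl_\ga\le1$, then (J1) and \eqref{dom} give
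$D_\ga\le C\E|\xi_\ga|^r\le C(|t|^r\gl_\ga^2+|\theta|^r\gl_\ga)$. So the last
term is at most $C\gl|\theta|^r$, which tends to 0.
\end{proof}

\subsection{Depoissonization}
Let $\gl=n$, and let $B$ be an antichain with $\sum_BP(\ga)=1-\delta<1$. In the
Poisson model, the set of strings with a prefix in $B$ is independent of the
number of other strings. Its law under $\P_n$ therefore has the density
\begin{equation}\label{dens}
\frac{\P(N_{\delta n}=n-\sum_BN_\ga)}{\P(N_n=n)}
=\delta^{-1/2}\exp\Bigl(-\frac{(\sum_BZ_\ga)^2}{2\delta n}\Bigr)+o(1)
\end{equation}
with respect to its Poisson law. By the local limit theorem, the error is
uniform for fixed $\delta$. By Stirling's formula, the density is at most
$C\delta^{-1/2}$. Taking $B=\{\ga\}$, we see that if $\ga$ is not the root and
$F\ge0$ is a function of the strings with prefix $\ga$, then
\begin{equation}\label{comp}
\E_nF\le C\E F,
\end{equation}
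where $C$ depends only on $\pmax$.

Let $S:=X-Y=\sum_aX_a$. With Poisson moments for $\gl=n$, put
\[
\kappa_n:=\Cov(X,Z)/n,\qquad w_n^2:=\Var(X-\kappa_nZ),\qquad b_n^2:=w_n^2+n .
\]

\begin{lemma}\label{Ldep}
Suppose that {\rm(N)} holds and $v_2(\gl)=o(\sqrt\gl)$. Then, under $\P_n$,
$S/b_n\ad N(0,w_n^2/b_n^2)$ with moments of order $2$.
\end{lemma}

\begin{proof}
Let $U_\ga:=(X_\ga-\kappa_nZ_\ga)/b_n$ and $V_\ga:=Z_\ga/\sqrt n$. Consider
first the Poisson model. We have $\Var U\le1$ and $\Cov(U,V)=0$, and for fixed
$j$,
\begin{equation}\label{split}
\Bigl\|U-\sum_{|\ga|=j}U_\ga\Bigr\|_2\to0,\qquad V=\sum_{|\ga|=j}V_\ga .
\end{equation}
In particular, each $\Var U_\ga$ is bounded. By a diagonal argument, it
suffices to consider a subsequence along which the covariance matrix of every
$(U_\ga,V_\ga)$ converges. Let $\omega^2:=\lim\Var U=\lim w_n^2/b_n^2$. By (N),
each $(U_\ga,V_\ga)$ converges to a centred normal vector with the limiting
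covariance matrix. Hence each $U_\ga^2$ is uniformly integrable.

Fix $j\ge1$. By \eqref{split}, some $\beta\in\cA^j$ has
$\lim\Var U_\beta\le|\cA|^{-j}$. Let $\delta:=P(\beta)$, and let $(U',V')$ be
the sum of $(U_\ga,V_\ga)$ over $\cA^j\setminus\{\beta\}$. It converges to a
normal vector $(U^*,V^*)$ with
\[
\Var V^*=1-\delta,\qquad|\Var U^*-\omega^2|\le|\cA|^{-j},\qquad
|\Cov(U^*,V^*)|\le|\cA|^{-j/2}.
\]
By \eqref{dens} and a Gaussian integration,
\begin{align*}
\E_ne^{\ii\tau U'}&\to\E\bigl[e^{\ii\tau U^*}\delta^{-1/2}
e^{-(V^*)^2/2\delta}\bigr]\\
&=\exp\bigl(-\tfrac12\tau^2(\Var U^*-\Cov(U^*,V^*)^2)\bigr).
\end{align*}
Under $\P_n$ we have $Z=0$, and thus
\[
S/b_n=\sum_aU_a=U'+U_\beta+b_n^{-1}\sum_{0<|\ga|<j}Y_\ga .
\]
By \eqref{comp}, $\limsup\E_n(S/b_n-U')^2\le C|\cA|^{-j}$. Letting
$j\to\infty$ gives $S/b_n\dto N(0,\omega^2)$. Finally, \eqref{comp} shows that
each $U_a^2$ is uniformly integrable under $\P_n$, and hence so is $(S/b_n)^2$.
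\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (i) follows from Lemmas~\ref{Lcut} and~\ref{LN1}, taking $\theta=\chi t$
for the original $\chi$. For (ii), Lemma~\ref{Lcut} gives
$w_n^2/n=\hs^2(n)+o(1)$. We have
\begin{equation}\label{root}
\Phi(\Tn)-\E\Phi(\Tn)=(S-\E_nS)+\bigl(\gf(\Tn)-\E\gf(\Tn)\bigr).
\end{equation}
So \eqref{cltn} follows from Lemma~\ref{Ldep} and \eqref{R}. The formula for
the mean is the statement $\E_nS=o(\sqrt n)$.

For (iii), note that \eqref{cltP} holds with moments of order $r$ if and only
if $|X/\sqrt\gl|^r$ is uniformly integrable. If it is, then so is
$|Y/\sqrt\gl|^r$, since $Y=X-\sum_aX_a$. As $Y/\sqrt\gl\to0$ in probability,
$v_r(\gl)=o(\sqrt\gl)$.

Conversely, assume $v_r(\gl)=o(\sqrt\gl)$. Let $j=j(\gl)\to\infty$ so slowly
that $\gl\pmin^j\ge1$ and $\|X-\sum_{|\ga|=j}X_\ga\|_r=o(\sqrt\gl)$. By (J2),
the independent variables $\zeta_\ga:=X_\ga/\sqrt\gl$, $|\ga|=j$, satisfy
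\[
\sum\E\zeta_\ga^2\le C,\qquad\sum\E|\zeta_\ga|^r\le C\rho(r/2)^j\to0 .
\]
Split $\zeta_\ga$ into its parts on $\{|\zeta_\ga|\le1\}$ and
$\{|\zeta_\ga|>1\}$, and centre both. By Rosenthal's inequality
\cite[Theorem 3.9.1]{Gut}, the sum of the first parts is bounded in $L^{2r}$,
and the sum of the second parts tends to 0 in $L^r$. Thus $|X/\sqrt\gl|^r$ is
uniformly integrable.

In this case \eqref{comp} shows that $|S/\sqrt n|^r$ is uniformly integrable
under $\P_n$. The last assertion now follows from \eqref{root} and \eqref{R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}(i)]
We have $g(x)=o(\sqrt x)$. Splitting at $N_\gl=2\gl$ gives
$\|\gf(\Tl)\|_r\le g(2\gl)+C_r$ for every $r$. Thus all conditions in
Theorem~\ref{T1} hold, and both $\E\gf(\Tn)$ and $\E\gf(\tT_n)$ are
$o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The Poisson statement follows from Lemma~\ref{LN2}. By Lemma~\ref{Ldep},
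\eqref{root} and \eqref{R}, $\Var\Phi(\Tn)=w_n^2+o(b_n^2)$. If this is
$\Omega(n)$, then $b_n=O(w_n)$, and the same lemma gives \eqref{self}. In the
special case, $|\gf(T)|\le g(\lv T)$ with $g(x)=o(\sqrt x)$ nondecreasing, and
the hypotheses are checked as in the preceding proof. The counterexample is in
Appendix~\ref{Agrowth}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Part (iii) is proved in Appendix~\ref{Aper}. Let
$w_\theta(\gl):=\|X-\theta Z\|_2$. Since $\eta(M)\le CM^{-1/2}$, \eqref{top}
gives, with $C_0$ independent of $\theta$ and of $\gl>M\ge1$,
\begin{equation}\label{low}
w_\theta(\gl)\ge\Bigl(\sum_{\ga\in\partial}w_\theta(\gl_\ga)^2\Bigr)^{1/2}
-C_0\sqrt{\gl/M}.
\end{equation}

(i): We have $w_\theta(\mu)^2\ge\E\Var(\Phi(\tT_\mu)\mid N_\mu)$, which tends
to infinity with $\mu$. Choose $M$ such that $w_\theta(\mu)\ge C_0+1$ for all
$\theta$ and all $\mu\ge\pmin M$. Then \eqref{cut} and \eqref{low} give
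$w_\theta(\gl)^2\ge\gl/M$. By Lemma~\ref{Lcut},
$\min_\theta w_\theta(\gl)^2=\gl\hs^2(\gl)+o(\gl)$. By periodicity,
$\hs^2\ge1/M$ everywhere.

(ii): Suppose that $\hs^2=0$, and let $w:=w_\theta$ with $\theta$ equal to the
constant $\psi_C$. Then $w$ is continuous and $w(\gl)=o(\sqrt\gl)$. In
\eqref{low}, keep only the words with $\pmax M<\gl_\ga\le M$, divide by
$\sqrt\gl$, and let $\gl\to\infty$. By (J4),
\begin{equation}\label{avg}
\int_{\pmax M}^Mw(x)^2\frac{\dd x}x
\le M\int_{\pmax M}^M\frac{w(x)^2}{x^2}\dd x\le HC_0^2,\qquad M\ge1 .
\end{equation}
Let $a\ne b$ be letters. The words $ab$ and $ba$ have the same probability
$q$. Expanding $X$ through two levels, we obtain
\[
w(x/q)\ge\sqrt2\,w(x)-C_1,\qquad C_1:=(1+|\cA|)\|\gf\|_\infty .
\]
If $w>3C_1$ at some point, then this holds on an interval $I$, and iteration
shows that $\inf_{q^{-k}I}w\to\infty$ as $k\to\infty$. This contradicts
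\eqref{avg}. Hence $w\le3C_1$. Under $\P_n$ we have
$X=Y+\sum_a(X_a-\theta Z_a)$, so \eqref{comp} yields $\E_nX^2=O(1)$. \qed

\section{Proof of Theorem~\ref{T4}}\label{Srate}

The lower bound is proved in Appendix~\ref{Arate}. Let $W:=(X,Z)$, with
covariance matrix $\Sigma(\gl)$ and characteristic function $\gamma_\gl(u)$,
where $u=(t,\theta)$. The characteristic function of $W':=(S,Z)$ is
$\widetilde\gamma_\gl:=\prod_a\gamma_{p_a\gl}$, and
$|W-W'|\le2\|\gf\|_\infty$.

By Lemma~\ref{Lcut} and Theorem~\ref{T3}(i), the eigenvalues of
$\Sigma(\gl)/\gl$ lie in an interval $[c,C]$ for $\gl\ge\gl_0$, say, where
$\gl_0>1$. By (J2) and \eqref{dom}, $\E|W|^3\le C\max(1,\gl)^{3/2}$. Taylor's
formula thus yields $c_0\in(0,1]$ such that, whenever
$\max(1,\gl)|u|^2\le c_0$, both $\gamma_\gl(u)$ and
$\widetilde\gamma_\gl(u)$ are within $\frac12$ of 1, and
\begin{equation}\label{near}
|\gamma_\gl(u)|\le e^{-c\gl|u|^2}\qquad\text{if also }\gl\ge\gl_0 .
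\end{equation}

\smallskip\noindent\emph{Step 1: If $\gl>1$ and $\gl|u|^2\le c_0$, then all
third-order partial derivatives of $\log\gamma_\gl$ at $u$ are
$O(\gl\log(2\gl))$.}

Consider $\gamma_\gl(y/\sqrt\gl)$ and $\widetilde\gamma_\gl(y/\sqrt\gl)$ for
$|y|^2\le c_0$. Their derivatives of order at most 3 are bounded. They differ
by $O(\gl^{-1/2})$, because the gradient of
$x\mapsto x^{\mathbf m}e^{\ii y\cdot x}$ is $O(1+|x|^3)$ for multi-indices with
$|\mathbf m|\le3$. Both functions are bounded away from 0, so the third
derivatives of their logarithms also differ by $O(\gl^{-1/2})$. In the variable
$u$, this says that the third derivatives of
$\log\gamma_\gl-\sum_a\log\gamma_{p_a\gl}$ are $O(\gl)$.

Iterate down to the cut $\partial(\gl,1)$. There are $O(\log(2\gl))$ nonempty
bands, and each contributes $O(\gl)$. The cut has $O(\gl)$ words, and each
contributes $O(1)$.

\smallskip\noindent\emph{Step 2: There exist $\varrho<1$ and $t_0>0$ such that
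$|\gamma_\gl(u)|\le\varrho$ whenever $|t|\le t_0$, $|\theta|\le\pi$,
$\gl\ge\gl_0$ and $\gl|u|^2\ge\pmin c_0$.}

Let $u_0^2:=\pmin c_0/\gl_0$ and $\gl_u:=\max(\gl_0,\pmin c_0/|u|^2)$. First
let $\gl_u\le\gl\le\gl_u/\pmin$. If $|u|\le u_0$, then \eqref{near} gives
$|\gamma_\gl(u)|\le e^{-c\pmin c_0}$. If $|u|>u_0$ and $t_0\le u_0/2$, then
$\gl_u=\gl_0$ and $|\theta|\ge u_0/2$, whence
\[
|\gamma_\gl(u)|\le|\E e^{\ii\theta Z}|+|t|\E|X|
\le e^{-\gl_0(1-\cos(u_0/2))}+Ct_0 .
\]
For small $t_0$, the claim thus holds in this range with some
$\varrho\in(0,1)$. Decrease $t_0$ so that
$\varrho^2+2t_0\|\gf\|_\infty\le\varrho$. The inequality
\[
|\gamma_\gl(u)|\le\prod_a|\gamma_{p_a\gl}(u)|+2|t|\,\|\gf\|_\infty
\]
then extends the claim inductively to $\gl\le\gl_u\pmin^{-1}\pmax^{-k}$ for
every $k$.

\smallskip\noindent\emph{Step 3: Conditioning.}
Let $\gl=n$ be large and $M:=n/(A\log n)$, where $A$ is a large constant. The
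cut $\partial$ has $K$ words, with $A\log n\le K\le A\pmin^{-1}\log n$. Put
$S^*:=\sum_\partial X_\ga$. In both models we have the deterministic bound
\begin{equation}\label{det}
|X-S^*|\le2\|\gf\|_\infty K=O(\log n).
\end{equation}
Let $\Sigma^*:=n^{-1}\sum_\partial\Sigma(\gl_\ga)$. Its eigenvalues lie in
$[c,C]$, independently of $A$, and $\Sigma^*_{22}=1$. For $y=(\tau,z)$, let
\[
G(y):=\prod_{\ga\in\partial}\gamma_{\gl_\ga}(y/\sqrt n),\qquad
\Gamma(y):=e^{-y\cdot\Sigma^*y/2},\qquad\delta_n:=n^{-1/2}\log n .
\]
We claim that for $k=0,1,2$, $|\tau|\le t_0\sqrt n$ and $|z|\le\pi\sqrt n$,
\begin{equation}\label{GG}
|\partial_\tau^k(G-\Gamma)(y)|\le C\delta_ne^{-c|y|^2}+n^{-3}.
\end{equation}
If $|y|^2\le c_0A\log n$, Step 1 applies to every factor. So $G=\Gamma e^L$,
where $L$ vanishes at 0 together with its first and second derivatives, and has
third derivatives $O(\delta_n)$. Thus
$|\partial_\tau^kL|\le C\delta_n|y|^{3-k}=o(1)$, and \eqref{GG} follows.

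If $|y|^2>c_0A\log n$, Step 2 applies to every factor, by \eqref{cut}. The
first two derivatives of each factor are bounded, so
$|\partial_\tau^kG|\le CK^2\varrho^{K-2}\le n^{-3}$ if $A$ is large. For large
$A$ we also have $|\partial_\tau^k\Gamma|\le C\delta_ne^{-c|y|^2}$ for all $y$
with $|y|^2>c_0A\log n$. This proves \eqref{GG}.

Fourier inversion in the integer variable $Z$ gives Bartlett's formula
\[
\E_ne^{\ii\tau S^*/\sqrt n}
=\frac1{2\pi\sqrt n\,\P(N_n=n)}\int_{-\pi\sqrt n}^{\pi\sqrt n}G(\tau,z)\dd z .
\]
The prefactor is $(2\pi)^{-1/2}+O(1/n)$. Moreover,
$(2\pi)^{-1/2}\int_{\mathbb R}\Gamma(\tau,z)\dd z=e^{-\sigma_*^2\tau^2/2}$,
where $\sigma_*^2:=\det\Sigma^*=\Theta(1)$. Hence
$\Delta(\tau):=\E_ne^{\ii\tau S^*/\sqrt n}-e^{-\sigma_*^2\tau^2/2}$ satisfies
\[
|\Delta^{(k)}(\tau)|\le C\delta_ne^{-c\tau^2}+Cn^{-2},\qquad
k=0,1,2,\quad|\tau|\le t_0\sqrt n .
\]
Since $\Delta(0)=0$, the case $k=1$ gives $|\Delta(\tau)|\le C\delta_n|\tau|$.
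Therefore $\int_{|\tau|\le t_0\sqrt n}|\Delta(\tau)/\tau|\dd\tau=O(\delta_n)$.
By Esseen's smoothing inequality \cite[Section XVI.3]{Feller}, the distribution
function of $S^*/\sqrt n$ under $\P_n$ is uniformly within $O(\delta_n)$ of
that of $N(0,\sigma_*^2)$. The cases $k=1,2$ at $\tau=0$ show that
$S^*/\sqrt n$ has mean $O(\delta_n)$ and standard deviation
$\sigma_*+O(\delta_n)$. By \eqref{det}, these three statements hold also for
$X/\sqrt n$. This proves \eqref{BE}.

For $\Tl$, replace $n$ by $\gl$ and use \eqref{GG} on the line $z=\chi\tau$,
with the original $\chi$, instead of integrating over $z$. \qed

\appendix
\section{Lower bounds and counterexamples}\label{Alow}

\subsection{Random signs in a trie}
Fix letters $a\ne b$. Let $T_+$ be the trie with the two leaves $aba,abb$, and
$T_-$ the trie with the two leaves $baa,bab$. Call a node $v$ of $T$
\emph{marked}, with sign $\pm1$, if $T^v=T_\pm$. Marked nodes form an
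antichain. Exchanging $T_+$ and $T_-$ at a marked node changes neither the set
of marked nodes nor $\P(\Tn=T)=n!\prod_{\ell\text{ a leaf}}P(\ell)$.
Consequently, given the marked nodes and the rest of $\Tn$ outside their fringe
trees, the signs are independent and uniform. We write $\E'$ for this
conditional expectation.

Let $m(T)\le\lv T/2$ be the number of marked nodes, and $\Psi(T)$ the sum of
their signs. Let $s(T)$ be the sign of $\Psi(T)$, with a tie decided by the
lexicographically first marked node, and with $s(T):=0$ if $m(T)=0$. Then $s$
changes sign when all signs are reversed. A subscript $v$ denotes evaluation at
$\Tn^v$. By Khintchine's inequality,
\begin{equation}\label{khin}
\mu_v:=\E'[s_v\Psi_v]=\E'|\Psi_v|\in[c\sqrt{m_v},\sqrt{m_v}\,].
\end{equation}
By Corollary~\ref{C1}(i), $m(\cT_k)$ has mean $\Theta(k)$ and variance $O(k)$.
Since $N_\ga$ is binomial, Chebyshev's inequality gives $c_1>0$ and $L$ such
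that
\begin{equation}\label{many}
\P(m_\ga\ge c_1\gl_\ga)\ge\tfrac34\qquad\text{whenever }
\gl_\ga:=nP(\ga)\ge L .
\end{equation}
We shall sum over the disjoint cuts $\partial(n,M)$, where $M$ runs through the
set $\mathcal M_n$ of powers of $1/\pmin$ in $[L/\pmin^2,n)$. (We take
$L\ge1$.)

\subsection{The growth conditions}\label{Agrowth}
To prove Corollary~\ref{C1}(ii), let $\gf(T):=g(\lv T)s(T)$. By \eqref{khin},
\eqref{many} and \eqref{cut},
\[
\Cov(\Phi(\Tn),\Psi(\Tn))=\sum_\ga\E\bigl[g(\lv{\Tn^\ga})\mu_\ga\bigr]
\ge cn\sum_{M\in\mathcal M_n}g(c_1\pmin M)M^{-1/2}.
\]
The last sum tends to infinity when $\sum g(k)k^{-3/2}$ diverges. Since
$\Var\Psi(\Tn)\le n$, the Cauchy--Schwarz inequality gives
$\Var\Phi(\Tn)/n\to\infty$.

For the last claim of Theorem~\ref{T2}, take $\Phi(T):=\lv T^{1/2}s(T)$. Its
toll function $\Phi(T)-\sum_e\Phi(T^e)$ is $O(\lv T^{1/2})$, and
$\Var\Phi(\Tn)\sim n$. But $\Phi_n^*$ converges to a uniform random sign.

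Condition \eqref{R} cannot be omitted from Theorem~\ref{T1}(ii) either. Let
$\gf(T):=\lv T^{2/3}s(T)$ when $\lv T$ is a power of 2, and $\gf(T):=0$
otherwise. Then $v_2(\gl)^2=O(\gl^{5/6})$, so \eqref{D} holds. By
Lemma~\ref{Ldep} and \eqref{root}, the left-hand side of \eqref{cltn} is not
tight along $n=2^k$.

\subsection{The rate of convergence}\label{Arate}
Let
\[
\gf(T):=\ind{T=T_+}-\ind{T=T_-}+s(T^a)s(T^b).
\]
Call $v$ \emph{active} if $m_{va},m_{vb}\ge1$. There are at most $m_v$ active
nodes in $\Tn^v$. Under $\E'$, the signs of the marked nodes and the products
$s_{va}s_{vb}$ at the active nodes are centred and orthonormal. Indeed, in a
product of two of them, one factor is centred and independent of the rest.
Hence $\E'\Phi_v=0$ and $m_v\le\E'\Phi_v^2\le2m_v$ for nodes $v$ that are not
strictly below a marked node. In particular, $\E\Phi(\Tn)=0$ and
$\Var\Phi(\Tn)=\Theta(n)$. Also $\E'[s_v\Phi_v]=\mu_v$, because $\Phi_v-\Psi_v$
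is unchanged when all signs are reversed.

Let $0<t\le\eps/\sqrt n$, where $\eps$ is a small constant, and let $m_v\ge1$.
By Taylor's formula and \eqref{khin},
\[
F_v:=\E'e^{\ii t\Phi_v}=1+O(\eps^2),\qquad
J_v:=\E'[s_ve^{\ii t\Phi_v}]=\ii t\mu_v(1+O(\eps)).
\]
If $m_v=0$, put $F_v:=1$. At an active node,
$e^{\ii ts_{va}s_{vb}}=\cos t+\ii s_{va}s_{vb}\sin t$, and so
\[
\frac{F_v}{\prod_{e\in\cA}F_{ve}}
=\cos t+\ii\sin t\,\frac{J_{va}J_{vb}}{F_{va}F_{vb}}
=\cos t-\ii t^3\mu_{va}\mu_{vb}(1+O(\eps)).
\]
This ratio has argument $-t^3\mu_{va}\mu_{vb}(1+O(\eps))$. At a marked node the
ratio is $\cos t>0$, and at all other nodes it is 1. The product of all the
ratios is $F=\E'e^{\ii t\Phi(\Tn)}$.

There are at most $n$ active nodes, and $\sum_vm_{va}m_{vb}\le n^2$. By the
Cauchy--Schwarz inequality, $t^3\sum_v\mu_{va}\mu_{vb}\le\eps^3$. So the
arguments add up to a small non-positive number. As $|F|\ge\frac12$, we get
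$-\operatorname{Im}F\ge ct^3\sum_v\sqrt{m_{va}m_{vb}}$. By \eqref{many}, each
cut $\partial(n,M)$ with $M\in\mathcal M_n$ contributes at least $cn$ to the
mean of this sum. Thus, for large $n$,
\begin{equation}\label{sin}
-\E\sin(t\Phi(\Tn))\ge ct^3n\log n,\qquad0<t\le\eps/\sqrt n .
\end{equation}
Let $h(x):=\int\omega(\tau)\sin(\tau x)\dd\tau$, where $\omega\ge0$ is smooth,
nonzero, and compactly supported in $(0,\eps)$. Then $h$ is an odd Schwartz
function, and \eqref{sin} gives
$|\E h(\Phi(\Tn)/\sqrt n)|\ge cn^{-1/2}\log n$. Since $h$ has mean 0 under
every centred normal law, an integration by parts bounds
$|\E h(\Phi(\Tn)/\sqrt n)|$ by $\int|h'|$ times the left-hand side of
\eqref{BE}. This completes the proof of Theorem~\ref{T4}.

\subsection{The periodic case}\label{Aper}
We prove Theorem~\ref{T3}(iii). Let $\cA=\{0,1\}$, $p_0=\frac12$, and
$B_n\sim\mathrm{Bin}(n,\frac12)$. Put $u(x):=x\sin^2(\pi\log_2x)$ and
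$u(0):=0$. Since $u(2x)=2u(x)$, $0\le u(x)\le x$ and $|u''(x)|\le C/x$,
\[
u(k)+u(n-k)-u(n)\le C_2(k-n/2)^2/n,\qquad0\le k\le n .
\]
By Hoeffding's inequality, we can fix $\eps>0$ such that
$\E\exp(\eps C_2(B_n-n/2)^2/n)\le2$ for all $n\ge1$.

Let $\Phi(T):=0$ if $\lv T\le1$. If $\lv T=n\ge2$, let
\[
\Xi(T):=\Phi(T^0)+\Phi(T^1)+\operatorname{sign}(\lv{T^0}-\lv{T^1}),
\]
and obtain $\Phi(T)$ by moving $\Xi(T)$ a distance 4 towards the interval
$[-\eps u(n),\eps u(n)]$, stopping if the interval is reached. The toll
function is bounded by 5. The excess $D(T):=(|\Phi(T)|-\eps u(\lv T))_+$
satisfies a recursive inequality of the type familiar from parking on trees:
\[
D(T)\le\bigl(D(T^0)+D(T^1)+\eps C_2(\lv{T^0}-n/2)^2/n-3\bigr)_+ .
\]
Given their numbers of leaves, the branches of $\Tn$ are independent random
tries. Since $1+8e^{-3}<2$, induction on $h$ shows that
\[
\E\bigl[e^{D(\Tn)}\ind{\Tn\text{ has height}\le h}\bigr]\le2
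\qquad\text{for all $n$ and $h$}.
\]
Thus $\E e^{D(\Tn)}\le2$. As $u(2^k)=0$, the variance
$\mathsf V(n):=\Var\Phi(\Tn)$ is bounded along $n=2^k$.

Suppose that $\mathsf V$ is bounded. Reflecting $T$ changes the sign of
$\Phi(T)$, so $\E\Phi(\Tn)=0$ and
$\E\Xi(\Tn)^2=2\E\mathsf V(B_n)+\P(B_n\ne n/2)$. Let $0<x<1$, and let
$n\to\infty$ with $u(n)\ge xn$. Then $\P(\Phi(\Tn)\ne\Xi(\Tn))\to0$ by
Chebyshev's inequality, and hence
\[
\mathsf V(n)=2\E\mathsf V(B_n)+1+o(1).
\]
Let $\ell(x)$ be the lower limit of $\mathsf V(n)$ along these $n$. Since
$u(B_n)/B_n-u(n)/n\to0$ in probability, $\ell(x')\ge2\ell(x)+1$ whenever
$0<x<x'<1$. No bounded non-negative function $\ell$ has this property. Hence
$\mathsf V$ is unbounded. \qed

\end{document}
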